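\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathbb M}
\newcommand{\V}{\mathcal V}
\newcommand{\OG}{\mathbf{OG}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}[1]{\langle #1\rangle}
\newcommand{\tG}{\texorpdfstring{$\Gamma$}{Gamma}}

\title[Dimension groups with group action as direct limits]{A short proof of the direct limit theorem for dimension groups with group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

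\begin{abstract}
We give a short proof of the theorem of Va\v s that dimension $\Gamma$-groups are direct limits of simplicial $\Gamma$-groups, including its versions for order-units and generating intervals. A single directed system, written explicitly in terms of endomorphisms of one free module, serves for all three versions. The original hypothesis that $\Z[\Gamma]$ is Noetherian is not needed.

We deduce that countable dimension $\Gamma$-groups are realized by graded ultramatricial $*$-rings for every countable group $\Gamma$, and we show that realization can fail for uncountable $\Gamma$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{simplicial group} is a group $\Z^n$ with the coordinatewise order. By the theorem of Effros, Handelman and Shen \cite{EHS}, closely related to earlier work of Grillet \cite{Grillet}, the direct limits of simplicial groups are exactly the dimension groups. Together with a construction of Elliott \cite{Elliott}, this identifies the countable dimension groups with the $K_0$-groups of ultramatricial algebras.

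Va\v s \cite{Vas} extended this theory to ordered groups on which a group $\Gamma$ acts. Her main theorem, \cite[Theorem 5.12]{Vas}, assumes that $\Z[\Gamma]$ is Noetherian and represents any dimension $\Gamma$-group as a direct limit of simplicial $\Gamma$-groups, compatibly with a given order-unit or generating interval. Our goal is to give a simpler proof of this theorem. The proof applies to every group $\Gamma$.

The argument in \cite{Vas} follows the classical pattern of \cite[Theorem 3.19]{Goodearl}, whose general form is \cite[Lemma 3.4]{GW}. One first proves the Shen criterion, which factors a map through a new simplicial group so as to kill its whole kernel. This is where the Noetherian hypothesis enters. One then builds a directed system by recursion over finite sets, and afterwards modifies it to account for an order-unit or, by a second recursion, for a generating interval.

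A shorter route to the version without units or intervals comes from flatness. The property which defines a dimension $\Gamma$-group is the equational criterion of flatness for its positive cone, and the Govorov--Lazard theorem \cite{Govorov, Lazard} has analogues for algebraic categories \cite{Shannon} and for semimodules \cite{Katsov}. A concise proof over commutative semirings is in \cite[Theorem 3.5]{BJ}. This method needs no chain condition, so we do not regard the removal of the Noetherian hypothesis from that version as new. It writes the cone as a filtered colimit of finitely presented semimodules and shows that the free ones are cofinal. One must then still replace the filtered category by a directed set, return to groups, and treat units and intervals.

We write the final directed system down at once. Let $F$ be the free module on the set $G^+$, and consider the positive endomorphisms of $F$ which move finitely many basis elements and are compatible with the evaluation map $F\to G$. Place $s$ before $t$ when $ts=t$, and use $t$ itself as the connecting map. The compatibility of the connecting maps is then the very equation $ts=t$. Given an order-unit $u$, the simplicial group at stage $t$ is spanned by the support of the image of $u$ under $t$, and the same equation says that order-units are preserved. No Shen criterion, recursive construction of the system, finitely presented object or cofinality argument is involved.

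In section \ref{section_prelim}, we recall the definitions. Section \ref{section_main} contains the proof of the main result, Theorem \ref{main}, which uses no outside results. In section \ref{section_realization}, we derive the realization theorem \cite[Theorem 5.13]{Vas} and extend it to all countable groups $\Gamma$ (Theorem \ref{realization}). In section \ref{section_remarks}, we show that it does not extend to all groups. These two results answer \cite[Question 6.1]{Vas}.

\section{Ordered, simplicial and dimension \tG-groups}\label{section_prelim}

Our terminology is that of \cite{Vas}. We fix an arbitrary group $\Gamma$ and write $\Z^+$ for the nonnegative integers.

\subsection{Ordered \tG-groups and direct limits}
An \emph{ordered $\Gamma$-group} is a left $\Z[\Gamma]$-module $G$ with a partial order invariant under translations and under $\Gamma$. Its cone is $G^+=\{x\mid x\geq 0\}$, and $G$ is \emph{directed} if $G=G^+-G^+$. An element $u\in G^+$ is an \emph{order-unit} if each $x\in G$ satisfies $x\leq au$ for some $a\in\Z^+[\Gamma]$. A \emph{generating interval} is a convex, upwards directed set $D$ with $0\in D\subseteq G^+$ whose $\Z^+[\Gamma]$-linear combinations exhaust $G^+$. (The condition $0\in D$ is used tacitly in \cite{Vas}.)

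Ordered $\Gamma$-groups and positive module maps form the category $\OG_\Gamma$. Pairs $(G,u)$ with the positive maps which preserve the order-unit form $\OG^u_\Gamma$. Pairs $(G,D)$ with the positive maps which send interval into interval form $\OG^D_\Gamma$.

Let $(G_i,g_{ij})$ be a directed system in one of these categories, let $G$ be directed, and let $g_i\colon G_i\to G$ be morphisms with $g_jg_{ij}=g_i$. Then $G$ is the direct limit provided that
\begin{enumerate}
\item[(L1)] $G^+=\bigcup_i g_i(G_i^+)$,
\item[(L2)] if $g_i(z)=0$, then $g_{ij}(z)=0$ for some $j\geq i$,
\end{enumerate}
and, in the case of $\OG^D_\Gamma$, that $D=\bigcup_i g_i(D_i)$. Indeed, (L1) and (L2) make $G$ the direct limit of the underlying modules. The map out of $G$ induced by a compatible family of morphisms is again a morphism, because the cone, the order-unit and the interval of $G$ all come from the $G_i$.

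\subsection{Dimension \tG-groups}\label{subsection_dimension}
Let $\Delta$ be a subgroup of $\Gamma$ and let $\pi\colon\Z[\Gamma]\to\Z[\Gamma/\Delta]$ be the natural map. A directed ordered $\Gamma$-group $G$ has the \emph{strong decomposition property} (SDP$_\Delta$) if, whenever $\sum_{i=1}^n a_ix_i=0$ with $a_i\in\Z[\Gamma]$ and $x_i\in G^+$, there are finitely many $y_j\in G^+$ and $b_{ij}\in\Z^+[\Gamma]$ with
\[
x_i=\sum_j b_{ij}y_j\ \text{ for all }i
\qquad\text{and}\qquad
\sum_i\pi(a_ib_{ij})=0\ \text{ for all }j.
\]
It is a \emph{dimension $\Gamma$-group} if this holds for some $\Delta$ contained in the kernel $\Stab(G)$ of the action \cite[Definitions 5.3 and 5.8]{Vas}. For trivial $\Gamma$, this is equivalent to the usual definition by interpolation and unperforation (see \cite[Proposition 3.15]{Goodearl}). That equivalence is not a part of the theorem we prove, and we do not use it.

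Since $\Stab(G)$ is normal and (SDP$_\Delta$) persists when $\Delta$ is enlarged, we may replace $\Delta$ by its normal closure, as is done in the statement of \cite[Theorem 5.12]{Vas}. So, \emph{from now on $\Delta$ is normal}, and we put
\[
\Lambda=\Z[\Gamma/\Delta],\qquad \Lambda^+=\Z^+[\Gamma/\Delta].
\]
Then $\Lambda$ is a ring and $G$ is a left $\Lambda$-module. In (SDP$_\Delta$) we can take $a_i\in\Lambda$ and $b_{ij}\in\Lambda^+$, and the last condition becomes $\sum_i a_ib_{ij}=0$.

\subsection{Simplicial \tG-groups}
A free $\Lambda$-module with a given basis is ordered by declaring an element positive when all its coefficients are in $\Lambda^+$. If the basis is finite, possibly empty, the result is a \emph{simplicial $\Gamma$-group with a basis stabilized by $\Delta$}. Passing to the ideal generated by a positive element is the standard way to obtain order-units (see \cite[Corollary 3.18]{Goodearl} and \cite[Theorem 5.11]{Vas}). We use it in the following form.

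\begin{lemma}\label{support}
Let $F$ be a free $\Lambda$-module with a given basis. For $v\in F^+$, let $F(v)$ be the simplicial $\Gamma$-group spanned by the basis elements which have nonzero coefficients in $v$. Then
\[
F(v)^+=\{w\in F\mid 0\leq w\leq av\text{ for some }a\in\Lambda^+\},
\]
$v$ is an order-unit of $F(v)$, and $[0,v]$ is a generating interval of $F(v)$. A positive endomorphism $t$ of $F$ with $t(v)\leq v'$ maps $F(v)$ into $F(v')$.
\end{lemma}
\begin{proof}
If a basis element $b$ occurs in $v$, then $\gamma b\in[0,v]$, and so $b\leq\gamma^{-1}v$, for some $\gamma\in\Gamma$. If $b$ does not occur in $v$, then it occurs in no $w$ with $0\leq w\leq av$. This proves the assertions on $F(v)$. The last assertion holds since $0\leq w\leq av$ implies $0\leq t(w)\leq av'$.
\end{proof}

\section{Dimension \tG-groups as direct limits}\label{section_main}

In this section, $G$ is a dimension $\Gamma$-group and $\Delta$ and $\Lambda$ are as in section \ref{subsection_dimension}.

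\subsection{Substitutions}
Let $F$ be the free $\Lambda$-module with one basis element $\bs x$ for each $x\in G^+$, and let $\eps\colon F\to G$ be the positive map given by $\eps\bs x=x$.

\begin{definition}
A \emph{substitution} is a positive $\Lambda$-linear map $t\colon F\to F$ which fixes all but finitely many basis elements and satisfies $\eps t=\eps$.
\end{definition}

The substitutions form a monoid under composition. The next lemma is an ordered analogue of Villamayor's criterion for flatness \cite[Proposition 2.2]{Chase}, and killing relations one at a time is the familiar step in the proofs of that criterion and of Shen's.

\begin{lemma}\label{key}
Let $S$ be a finite set of substitutions and let $V\subseteq F$ be a finite set with $\eps(V)\subseteq G^+$. There is a substitution $t$ such that $ts=t$ for all $s\in S$ and $t(V)\subseteq F^+$.
\end{lemma}
\begin{proof}
It is enough that $t$ kills the elements
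\[
\bs x-s\bs x\quad(s\in S,\ x\in G^+)
\qquad\text{and}\qquad
v-\bs{\eps(v)}\quad(v\in V).
\]
They form a finite subset of $\ker\eps$, and we show that any such subset is killed by a substitution.

Consider first a single element $z=\sum_i a_i\bs{x_i}\in\ker\eps$, with the $x_i$ distinct. Take $b_{ij}$ and $y_j$ from (SDP$_\Delta$), put $t\bs{x_i}=\sum_j b_{ij}\bs{y_j}$, and let $t$ fix the other basis elements. Then $t$ is a substitution and $t(z)=\sum_j(\sum_i a_ib_{ij})\bs{y_j}=0$. Now, if a substitution $t$ kills $z_1,\dots,z_{k-1}$ and $z_k\in\ker\eps$, choose a substitution $t'$ which kills $t(z_k)\in\ker\eps$. Then $t't$ kills $z_1,\dots,z_k$.
\end{proof}

\subsection{The directed system}
We now prove \cite[Theorem 5.12]{Vas}, with no assumption on $\Z[\Gamma]$.

\begin{theorem}\label{main}
Let $\Gamma$ be any group and let $G$ be a dimension $\Gamma$-group satisfying {\upshape(SDP$_\Delta$)}, where $\Delta\subseteq\Stab(G)$ has been replaced by its normal closure.
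\begin{enumerate}
\item $G$ is a direct limit in $\OG_\Gamma$ of a directed system of simplicial $\Gamma$-groups $G_i$ with bases stabilized by $\Delta$.
\item If $u$ is an order-unit of $G$, then $(G,u)$ is a direct limit of such groups $(G_i,u_i)$ in $\OG_\Gamma^u$.
\item If $D$ is a generating interval of $G$, then $(G,D)$ is a direct limit of such groups $(G_i,[0,u_i])$ in $\OG_\Gamma^D$, where $u_i$ is an order-unit of $G_i$.
\end{enumerate}
If $\Z_2$ acts trivially on $G$, the same holds in the corresponding categories of $\Gamma$-$\Z_2$-bigroups.
\end{theorem}
\begin{proof}
Let $U$ be $G^+$, $\{u\}$ or $D$ in the three cases respectively. Then $U$ is upwards directed, and each $x\in G^+$ satisfies $x\leq ad$ for some $a\in\Lambda^+$ and $d\in U$.

Let $I$ be the set of triples $i=(d,s,m)$ where $d\in U$, $s$ is a substitution, and $m\in\Z^+$. Put
\[
u_i=s\bs d,\qquad G_i=F(u_i),\qquad g_i=\eps|_{G_i}.
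\]
For $i=(d,s,m)$ and $j=(e,t,n)$, define
\[
i<j\quad\text{if}\quad ts=t,\quad t\bs d\leq t\bs e,\quad\text{and}\quad m<n.
\]
The third coordinate only serves to make the relation irreflexive. If $i<j$, then
\begin{equation}\label{units}
t(u_i)=t\bs d\leq t\bs e=u_j,
\end{equation}
so $t$ restricts to a positive map $g_{ij}\colon G_i\to G_j$ by Lemma \ref{support}. We have $g_jg_{ij}=g_i$ since $\eps t=\eps$. Let $g_{ii}$ be the identity.

\emph{Transitivity.} Let $h=(c,r,l)<i<j$, with $i$ and $j$ as above. Then $tr=tsr=ts=t$ and $t\bs c=ts\bs c\leq ts\bs d=t\bs d\leq t\bs e$. So $h<j$, and $g_{ij}g_{hi}=g_{hj}$ because $ts=t$.

\emph{Directedness.} Given any $h=(c,r,l)$ and $i=(d,s,m)$, choose $e\in U$ with $e\geq c,d$. Apply Lemma \ref{key} to $S=\{r,s\}$ and $V=\{\bs e-\bs c,\bs e-\bs d\}$. For the resulting $t$, the triple $(e,t,l+m+1)$ is above both $h$ and $i$.

\emph{Condition} (L1). Given $x\in G^+$, choose $a\in\Lambda^+$ and $d\in U$ with $x\leq ad$. Lemma \ref{key} with $V=\{a\bs d-\bs x\}$ gives $t$ such that $0\leq t\bs x\leq a\,t\bs d$. Thus $t\bs x\in G_{(d,t,0)}^+$ by Lemma \ref{support}, and $\eps t\bs x=x$.

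\emph{Condition} (L2). Let $i=(d,s,m)$ and $g_i(z)=0$. Lemma \ref{key} with $S=\{s\}$ and $V=\{z,-z\}$ gives $t$ such that $ts=t$ and $t(z)=0$. Thus $j=(d,t,m+1)>i$ and $g_{ij}(z)=0$.

This proves (1). By Lemma \ref{support}, $u_i$ is an order-unit and $[0,u_i]$ is a generating interval of $G_i$. Also, $g_i(u_i)=d$ for $i=(d,s,m)$. In case (2), we always have $d=e=u$, so $g_i(u_i)=u$ and \eqref{units} reads $g_{ij}(u_i)=u_j$. In case (3), $g_{ij}$ maps $[0,u_i]$ into $[0,u_j]$ by \eqref{units}, and $d\in g_i([0,u_i])\subseteq[0,d]\subseteq D$, so $D=\bigcup_i g_i([0,u_i])$. For the last assertion, let $\Z_2$ act trivially on every $G_i$.
\end{proof}

\section{Realization of countable dimension \tG-groups}\label{section_realization}

In this section, we pass from groups to rings. The method is Elliott's block diagonal construction \cite{Elliott}, applied to the graded matrix rings used in \cite[Theorem 3.7]{Vas}. For abelian $\Gamma$, maps between Grothendieck groups are lifted to $*$-homomorphisms in \cite[Theorem 2.7]{HV}.

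\subsection{Graded rings}\label{subsection_graded}
Fix a field $\Bbbk$ and give $\Bbbk[\Gamma]$ its natural grading and the $\Bbbk$-linear involution $\gamma^*=\gamma^{-1}$. The subring $K=\Bbbk[\Delta]$ is a $\Gamma$-graded division $*$-ring with support $\Delta$. Let $\M_q(K)(\gamma_1,\dots,\gamma_q)$ be the matrix ring with the $*$-transpose involution, in which a matrix has degree $\gamma$ if its $(k,l)$-entries lie in $K_{\gamma_k\gamma\gamma_l^{-1}}$. Finite direct sums of such rings are the \emph{graded matricial} $*$-rings over $K$, and direct limits of sequences of those are \emph{graded ultramatricial}.

For a unital graded ring $R$, let $\V^\Gamma(R)$ be the monoid of graded isomorphism classes of finitely generated graded projective right modules. The group $\Gamma$ acts by $\gamma[P]=[(\gamma^{-1})P]$, where $((\gamma)P)_\delta=P_{\gamma\delta}$. The group completion is $K_0^\Gamma(R)$, and its cone is the image of $\V^\Gamma(R)$. A class in $\V^\Gamma(R)$ is given by a homogeneous idempotent matrix, and an equality of classes is witnessed by two homogeneous matrices. In a direct limit, these finitely many matrices and the equations between them lift to some stage. Hence $\V^\Gamma$, and so also $K_0^\Gamma$ with its cone, commutes with unital direct limits (compare \cite[Theorem 3.2.4]{Hazrat}). An involution induces the $\Z_2$-action $[p]\mapsto[p^*]$ on classes of idempotents.

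For $R$ not necessarily unital, with unitization $\widetilde R=R\oplus\Z$, the group $K_0^\Gamma(R)$ is the kernel of $K_0^\Gamma(\widetilde R)\to K_0^\Gamma(\Z)$ with the induced order, and $D_R=\{x\in K_0^\Gamma(R)\mid 0\leq x\leq[\widetilde R]\}$.

\subsection{Realization of simplicial \tG-groups and their maps}
Let $H$ be a simplicial $\Gamma$-group with a basis stabilized by $\Delta$. Call the $\Gamma$-translates of the basis elements \emph{atoms}. They freely generate the commutative monoid $H^+$, and each has stabilizer $\Delta$. Write an order-unit $v$ of $H$ as a sum of atoms $w_1+\dots+w_p$. Every orbit of atoms is represented in this list, since $v$ is an order-unit. With $e_{kl}$ denoting the matrix units, let
\[
R(H,v)=\operatorname{span}_\Bbbk\{\gamma e_{kl}\mid \gamma w_l=w_k\}\subseteq\M_p(\Bbbk[\Gamma]),
\qquad \deg(\gamma e_{kl})=\gamma.
\]
This is a unital $*$-subring, and it is a graded $*$-ring with these degrees.

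\begin{proposition}\label{matricial}
\begin{enumerate}
\item $R=R(H,v)$ is graded $*$-isomorphic to a graded matricial $*$-ring over $K$, and $[e_{kk}R]\mapsto w_k$ defines an isomorphism $(K_0^\Gamma(R),[R])\cong(H,v)$ in $\OG_\Gamma^u$.
\item If $(H',v')$ is another such pair, any morphism $g\colon H\to H'$ of $\OG_\Gamma$ with $g(v)\leq v'$ is induced by a left $K$-linear graded $*$-homomorphism $\phi\colon R(H,v)\to R(H',v')$. If $g(v)=v'$, then $\phi$ is unital.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The ring $R$ is a direct sum of blocks, one for each orbit of atoms. Say that $w_k=\gamma_k^{-1}b$, $k=1,\dots,q$, are the terms in the orbit of a basis element $b$. Then $\gamma w_l=w_k$ if and only if $\gamma_k\gamma\gamma_l^{-1}\in\Delta$. So $\gamma e_{kl}\mapsto\gamma_k\gamma\gamma_l^{-1}e_{kl}$ is a graded $*$-isomorphism of this block onto $\M_q(K)(\gamma_1,\dots,\gamma_q)$.

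Each summand of $R=\bigoplus_k e_{kk}R$ is graded simple. Indeed, if a homogeneous element $\sum_l c_l\gamma e_{kl}$ has some $c_l\neq0$, its product with $c_l^{-1}\gamma^{-1}e_{lk}\in R$ is $e_{kk}$. By the Jordan--H\"older theorem, $\V^\Gamma(R)$ is the free commutative monoid on the distinct classes among the $\gamma[e_{ll}R]$. The degree-preserving maps $(\gamma^{-1})e_{ll}R\to e_{kk}R$ are the left multiplications by elements of $e_{kk}R_\gamma e_{ll}$, so $\gamma[e_{ll}R]=[e_{kk}R]$ exactly when $\gamma w_l=w_k$. Hence $\gamma[e_{ll}R]\mapsto\gamma w_l$ is an equivariant bijection from the free generators of $\V^\Gamma(R)$ to the atoms. Its additive extension sends $[R]$ to $v$.

(2) For each basis element $b$, write $g(b)=\sum_r b^{(r)}$ as a sum, possibly empty, of atoms of $H'$. For an atom $w=\gamma b$, put $w^{(r)}=\gamma b^{(r)}$. This is well defined since $\Delta$ acts trivially on $H'$, and we have $g(w)=\sum_r w^{(r)}$ and $(\gamma w)^{(r)}=\gamma w^{(r)}$ for all $\gamma$. As $g(v)\leq v'$, the atoms $w_k^{(r)}$ can be assigned distinct positions, labeled $(k,r)$, in the list of atoms of $v'$. They fill the list if $g(v)=v'$. Define a $\Bbbk$-linear map by
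\[
\phi(\gamma e_{kl})=\sum_r\gamma e_{(k,r),(l,r)}.
\]
Its values lie in $R(H',v')$ since $\gamma w_l=w_k$ implies $\gamma w_l^{(r)}=w_k^{(r)}$. It is left $K$-linear, preserves degrees and the involution, is multiplicative by the matrix unit relations, and is unital if $g(v)=v'$. Finally, the class of $\phi(e_{kk})$ is $\sum_r w_k^{(r)}=g(w_k)$, so $\phi$ induces $g$.
\end{proof}

\subsection{Realization of dimension \tG-groups}
If $\Z[\Gamma]$ is Noetherian, then $\Gamma$ is countable. Indeed, for a subgroup $\Gamma'$, the left ideal $\ker(\Z[\Gamma]\to\Z[\Gamma/\Gamma'])$ contains $\gamma-1$ exactly when $\gamma\in\Gamma'$. So ascending chains of subgroups stabilize, and $\Gamma$ is finitely generated. Thus the next theorem contains \cite[Theorem 5.13]{Vas}. (The support of $K$ is called the normalizer of $\Delta$ in that statement. We read this as the normal closure, which is what the proof there produces.)

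\begin{theorem}\label{realization}
Let $G$ and $\Delta$ be as in Theorem \ref{main}, and assume that $G$ and $\Gamma/\Delta$ are countable. Then the directed systems in Theorem \ref{main} can be taken to be sequences. For any order-unit $u$, respectively generating interval $D$, there is a graded ultramatricial $*$-ring $R$ over $K=\Bbbk[\Delta]$, unital in the first case, such that
\[
(K_0^\Gamma(R),[R])\cong(G,u),\qquad\text{respectively}\qquad(K_0^\Gamma(R),D_R)\cong(G,D).
\]
The action of $\Z_2$ on $K_0^\Gamma(R)$ is trivial. If $\Gamma$ is abelian, $R$ is a graded ultramatricial $*$-algebra over the graded $*$-field $K$.
\end{theorem}
\begin{proof}
The module $F$ is countable and a substitution moves finitely many basis elements, so the directed set $I$ is countable. Pass to an increasing cofinal sequence and denote its terms by $(G_n,u_n)$. By \eqref{units} and Proposition \ref{matricial}, the connecting maps lift to the rings $R_n=R(G_n,u_n)$. Let $R=\varinjlim R_n$.

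In the case of an order-unit, the lifts are unital, so $(K_0^\Gamma(R),[R])\cong\varinjlim(G_n,u_n)=(G,u)$ by section \ref{subsection_graded}. In the case of an interval, consider the unital limit $\widetilde R=\varinjlim\widetilde R_n$. Since $\widetilde R_n\cong R_n\times\Z$, we have $K_0^\Gamma(\widetilde R_n)=G_n\oplus K_0^\Gamma(\Z)$ with the product order and $[\widetilde R_n]=(u_n,[\Z])$. Kernels commute with direct limits, and an inequality in the limit holds at some stage. Hence $K_0^\Gamma(R)\cong\varinjlim G_n=G$ as ordered $\Gamma$-groups, and $D_R$ corresponds to $\bigcup_n g_n([0,u_n])=D$.

The $\Z_2$-action is trivial since the classes of the self-adjoint idempotents $e_{kk}$ of the rings $R_n$ generate $K_0^\Gamma(R)$ over $\Z[\Gamma]$. If $\Gamma$ is abelian, each $R_n$ is a $K$-algebra and the lifts are $K$-algebra maps.
\end{proof}

\section{A remark on uncountable groups}\label{section_remarks}

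Question 6.1 of \cite{Vas} asks whether countable dimension $\Gamma$-groups are realized by graded ultramatricial rings when $\Z[\Gamma]$ is not Noetherian. By Theorem \ref{realization}, the answer is positive for countable $\Gamma$. In general it is negative, even though Theorem \ref{main} holds for all groups.

\begin{example}
Let $\Gamma$ be the direct product of a countably infinite family of groups of order two, with the product topology. Let $G$ be the group of locally constant functions $\Gamma\to\Q$, ordered pointwise, with the translation action. Then $G$ is countable, the action is faithful, and the constant function $1$ is an order-unit.

To check (SDP$_{\{1\}}$), let $\sum_i a_ix_i=0$ with $x_i\in G^+$. Choose an open subgroup $N$ fixing all $x_i$ and a positive integer $q$ such that all $qx_i$ are integer valued. Since $\Gamma$ is locally finite, some finite subgroup $\Phi$ contains the supports of the $a_i$ and meets every coset of $N$. With $\chi_N$ the characteristic function of $N$, put
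\[
y=\frac{\chi_N}{q\,|\Phi\cap N|}\in G^+,\qquad b_i=q\sum_{\gamma\in\Phi}x_i(\gamma)\gamma\in\Z^+[\Gamma].
\]
Then $x_i=b_iy$. The map $G\to\Q[\Phi]$ given by $x\mapsto q\sum_{\gamma\in\Phi}x(\gamma)\gamma$ is $\Z[\Phi]$-linear, so $\sum_i a_ib_i=0$. Thus $G$ is a dimension $\Gamma$-group.

Suppose that $G$ is realized by a graded ultramatricial ring over a graded division ring with support $\Delta'$. As $\Gamma$ is abelian, the $K_0^\Gamma$-group of a graded matricial ring over such a division ring is a finite direct sum of copies of $\Z[\Gamma/\Delta']$ by \cite[Corollary 2.1.2 and Proposition 3.7.1]{Hazrat}. So $G$ is the limit of a sequence of such modules $H_n$. The subgroup $\Delta'$ acts trivially on them and hence on $G$. Therefore $\Delta'=\{1\}$ and each $H_n$ is free over $\Z[\Gamma]$. Lift the function $1$ to a compatible sequence of elements $v_n\in H_n$, defined for large $n$. Each $v_n$ is nonzero and so has a finite stabilizer. But every $\gamma\in\Gamma$ fixes $1$, and so it fixes some $v_n$. This makes $\Gamma$ countable, a contradiction.
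\end{example}

\begin{thebibliography}{99}

\bibitem{BJ} J. Borger, J. Jun, \emph{Facets of module theory over semirings}, arXiv:2405.18645.

\bibitem{Chase} S. U. Chase, \emph{Direct products of modules}, Trans. Amer. Math. Soc. \textbf{97} (1960), 457--473.

\bibitem{EHS} E. G. Effros, D. E. Handelman, C.-L. Shen, \emph{Dimension groups and their affine representations}, Amer. J. Math. \textbf{102} (1980), 385--407.

\bibitem{Elliott} G. A. Elliott, \emph{On the classification of inductive limits of sequences of semisimple finite-dimensional algebras}, J. Algebra \textbf{38} (1976), 29--44.

\bibitem{Goodearl} K. R. Goodearl, \emph{Partially ordered abelian groups with interpolation}, Math. Surveys Monogr. 20, Amer. Math. Soc., Providence, RI, 1986.

\bibitem{GW} K. R. Goodearl, F. Wehrung, \emph{Representations of distributive semilattices in ideal lattices of various algebraic structures}, Algebra Universalis \textbf{45} (2001), 71--102; arXiv:math/0011083.

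\bibitem{Govorov} V. E. Govorov, \emph{On flat modules} (Russian), Sibirsk. Mat. Zh. \textbf{6} (1965), 300--304.

\bibitem{Grillet} P. A. Grillet, \emph{Directed colimits of free commutative semigroups}, J. Pure Appl. Algebra \textbf{9} (1976), 73--87.

\bibitem{Hazrat} R. Hazrat, \emph{Graded rings and graded Grothendieck groups}, London Math. Soc. Lecture Note Ser. 435, Cambridge Univ. Press, 2016.

\bibitem{HV} R. Hazrat, L. Va\v s, \emph{$K$-theory classification of graded ultramatricial algebras with involution}, Forum Math. \textbf{31} (2019), 419--463.

\bibitem{Katsov} Y. Katsov, \emph{On flat semimodules over semirings}, Algebra Universalis \textbf{51} (2004), 287--299.

\bibitem{Lazard} D. Lazard, \emph{Autour de la platitude}, Bull. Soc. Math. France \textbf{97} (1969), 81--128.

\bibitem{Shannon} R. T. Shannon, \emph{Lazard's theorem in algebraic categories}, Algebra Universalis \textbf{4} (1974), 226--228.

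\bibitem{Vas} L. Va\v s, \emph{Simplicial and dimension groups with group action and their realization}, arXiv:1805.07636.

\end{thebibliography}

\end{document}
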